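\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Frequency locking for disordered oscillators with local interactions}
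\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lattices of limit-cycle oscillators, such as FitzHugh--Nagumo neurons, with quenched disorder and summable interactions. For the Kuramoto model, the disorder that such a lattice can bear while staying locked tends to zero as the volume grows. We prove that this behavior is exceptional. Suppose that synchrony is linearly stable in the absence of disorder and that one explicit coefficient does not vanish. Then, in every dimension, there is a state in which all the oscillators share one frequency, for any disorder below a threshold that does not depend on the volume. No weak coupling or phase reduction is assumed, and power-law weights of exponent $\alpha>d+2$ are covered. For finite-range weights the locked state is asymptotically stable, and unique among locally synchronous states. It differs from its mean field counterpart: for weak independent disorder its frequency is set by an extreme value of the disorder, not by the mean, and its empirical measure is asymptotically uniform on the cycle. For phase oscillators with finite-range weights, including the Kuramoto--Sakaguchi model, we also prove that the infinite lattice stays entrained for all time at finite coupling.
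\end{abstract}

\section{Introduction}

This paper gives a general criterion for a large population of nonidentical oscillators, each interacting mainly with its neighbors, to oscillate at a single frequency. Our motivating example is a network of FitzHugh--Nagumo neurons with electrical synapses, indexed by the torus $\Lambda_N=(\Z/N\Z)^d$:
\begin{equation}\label{eq:FHN}
\begin{cases}
\dot V_i=V_i-\frac13V_i^3-w_i+I+K\sum_z\Psi_z\,(V_{i+z}-V_i),\\[2pt]
\dot w_i=a_i(b_iV_i-w_i).
\end{cases}
\end{equation}
Here $V_i$ is a voltage, $w_i$ is a recovery variable, and the spatial weight $\Psi$ is a probability on $\Z^d$ that does not depend on $N$. The parameters vary from cell to cell, say $(a_i,a_ib_i)=(a,ab)+\delta\omega_i$. The bounded vectors $\omega_i$ are the \emph{disorder} and $\delta\ge0$ is its strength. With $X_i=(V_i,w_i)$, this is a system of the form
\begin{equation}\label{eq:sys}
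\dot X_i=c(X_i)+\delta\,g(X_i,\omega_i)+\sum_{z\in\Z^d}\Psi_z\,\Gamma(X_i,X_{i+z}),\qquad i\in\Lambda_N .
\end{equation}

\subsection{Locking in large populations}

Suppose that for $\delta=0$ the system has a stable synchronous oscillation $X_i(t)=\gamma(t)$. For each $N$ this periodic orbit survives a small enough disorder. However, its spectral gap is of order $N^{-2}$, so the range of $\delta$ given by perturbation theory shrinks to zero with $N$. The question is whether locking survives in the thermodynamic limit, at fixed $\delta>0$.

We show that it does, in every dimension, as soon as the averaged coupling function $H$ defined in \eqref{eq:H} satisfies
\[
H'(0)>0\qquad\text{and}\qquad H''(0)\neq0 .
\]
The first condition is part of the linear stability of synchrony. The second says that the frequency of a long wave depends on its wavenumber to second order. Theorems~\ref{th:exist} and~\ref{th:stab} give existence, stability and uniqueness of the locked state, with thresholds independent of $N$. Theorem~\ref{th:macro} describes this state as $N\to\infty$.

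\subsection{Existing literature and motivations}

\subsubsection{The mean field case}
Lu\c con and Stannat \cite{LS} studied systems like \eqref{eq:sys}, with or without noise, when each unit sees a positive fraction of the population. They treat $P$-nearest-neighbor weights with $P$ proportional to $N$, and power laws with $\alpha<d$. On bounded time intervals, the empirical measure then follows a McKean--Vlasov equation. For the Kuramoto model with all-to-all coupling, the stability of the synchronized solutions of the limit equation is reviewed in \cite{DF}. The purely local case and the case $\alpha\ge d$ are left open in \cite[Remarks 1.2 and 2.7]{LS}. We take up the question of synchronization for fixed $P$ and for $\alpha>d+2$, without noise.

\subsubsection{The local case}
Most of what is known concerns phase oscillators,
\begin{equation}\label{eq:phase}
\dot\theta_i=\omega_i+K\sum_z\Psi_z\,H(\theta_{i+z}-\theta_i).
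\end{equation}
\begin{enumerate}
\item \emph{Odd coupling.} The problem of entrainment on a lattice was raised by Sakaguchi, Shinomoto and Kuramoto \cite{SSK1}; see also \cite{Daido}. For $H=\sin$ and independent frequencies, Strogatz and Mirollo \cite{SM} proved that the probability of locking tends to zero as $N\to\infty$, for every $K$ and $d$. The forces inside a cube cancel, so a large cube of fast oscillators cannot be held by its boundary.

\item \emph{Non-odd coupling.} This cancellation fails when $H$ is not odd. Kopell and Ermentrout \cite{KE1,KE2} proved that long chains with slowly varying frequencies can then lock, and \"Ostborn \cite{Ost} studied chains with random frequencies. In general dimension, Sakaguchi, Shinomoto and Kuramoto \cite{SSK2} used a continuum approximation and the Cole--Hopf transformation to predict entrainment by waves issuing from a pacemaker; see also \cite{Kur,BT,ME}. This is the mechanism behind our results. To our knowledge, a locking threshold independent of the volume had not been proved for random frequencies in $d\ge2$, even for \eqref{eq:phase}.

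\item \emph{General oscillators.} Linear stability of synchrony is usually tested through the master stability function \cite{PC}. Persistence results such as \cite{PERV} rely on a spectral gap of the network. In continuous media, the phase equation has been justified on long but finite time intervals \cite{DSSS}, and waves generated by a localized inhomogeneity have been constructed \cite{KS,JS}. We know of no earlier result for extensive disorder that is uniform in the volume.
\end{enumerate}

\subsection{Main lines of proof and organization of the paper}

The locked state is not close to the synchronous one, since small phase lags add up over large distances. We therefore control only the gradient of the phase. Its large-scale behavior is governed by an operator of the form $\Delta\Theta+\beta|\nabla\Theta|^2$. The linear part gives no bound uniform in $N$, but the quadratic part does. We obtain this bound by a blow-up argument in the style of \cite{GS}, which ends with Liouville's theorem for positive harmonic functions. Existence then follows from degree theory.

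Stability cannot be read off an approximate phase equation, because the error of approximation is fixed while the gap closes with $N$. For phase oscillators one would use the maximum principle \cite{Erm}, but \eqref{eq:sys} has none. We measure instead how far a hypothetical unstable Floquet mode is from the neutral mode, and rescale this deficit at a point selected by an exponential weight. All errors are then small \emph{relative to the deficit}, however small the deficit is, and a second Liouville theorem gives a contradiction.

Section~\ref{sec:results} contains the assumptions and the results. Section~\ref{sec:tools} treats the homogeneous linearization and proves the gradient bound. Existence is proved in Section~\ref{sec:exist} and stability in Section~\ref{sec:stab}. Section~\ref{sec:macro} deals with the limit $N\to\infty$ and Section~\ref{sec:phase} with phase oscillators. A compactness lemma is proved in the Appendix.

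\section{Mathematical set-up and main results}\label{sec:results}

\subsection{The model}

We consider \eqref{eq:sys} with $X_i\in\R^m$, where $m,d,N\ge1$ and the $\omega_i$ belong to a measurable space $\mathcal E$. Functions on $\Lambda_N$ are identified with periodic functions on $\Z^d$. We write $|z|$ for the $\ell^1$ norm on $\Z^d$, and
\[
\nabla_zf_i=f_{i+z}-f_i,\qquad \|\nabla f\|=\sup_{i,\,|e|=1}|\nabla_ef_i|,\qquad \osc f=\sup f-\inf f,
\]
\[
Lf=\sum_z\Psi_z\nabla_zf,\qquad \cQ(f)=\sum_z\Psi_z(\nabla_zf)^2 .
\]
Let $\cC^k$ be the space of $2\pi$-periodic $C^k$ functions with values in $\R^m$, complexified when needed. Its norm is $\|\cdot\|_k$. For a family indexed by sites, $\|\cdot\|_k$ includes the supremum over the sites.

\subsection{Notation and assumptions}

The following four assumptions are in force throughout. Constants $C$ depend only on the data appearing in them, and never on $N$, $\delta$ or $(\omega_i)$.

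\begin{assumption}[The weight]\label{as:weight}
The function $\Psi:\Z^d\to[0,\infty)$ is even, $\sum_z\Psi_z=1$, $\Psi_e>0$ for $|e|=1$, and $\sum_z|z|^2\Psi_z<\infty$.
\end{assumption}

We say that $\Psi$ has \emph{finite range} if its support is finite, as in the $P$-nearest-neighbor model with fixed $P$. The power law $\Psi_z\propto|z|^{-\alpha}$, $z\ne0$, satisfies Assumption~\ref{as:weight} for $\alpha>d+2$.

\begin{assumption}[Regularity]
The functions $c$ and $\Gamma$ are $C^2$. The function $g$ is measurable, and $C^1$ in $X$. Both $g$ and $\partial_Xg$ are bounded on compact sets of $\R^m$, uniformly in $\omega\in\mathcal E$.
\end{assumption}

Let $\gamma$ be a nonconstant periodic solution of $\gamma'=c(\gamma)+\Gamma(\gamma,\gamma)$. We choose the unit of time so that its period is $2\pi$, and put
\[
A=\partial c(\gamma)+\partial_1\Gamma(\gamma,\gamma)+\partial_2\Gamma(\gamma,\gamma),\qquad B=\partial_2\Gamma(\gamma,\gamma).
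\]

\begin{assumption}[Linear stability of synchrony]\label{as:stab}
The equation $\xi'=A\xi$ has $1$ as an algebraically simple Floquet multiplier, and its other multipliers have modulus less than $1$. For $0<\mu\le2$, all multipliers of $\xi'=(A-\mu B)\xi$ have modulus less than $1$.
\end{assumption}

Let $Z$ be the phase response, that is, the periodic solution of $Z'=-A^TZ$ with $Z\cdot\gamma'=1$. Write $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}Z\cdot f$. The averaged coupling function and the frequency shift caused by the disorder are
\begin{equation}\label{eq:H}
H(\phi)=\big\langle\Gamma(\gamma,\gamma(\cdot+\phi))\big\rangle,\qquad \varpi(\omega)=\big\langle g(\gamma,\omega)\big\rangle .
\end{equation}
We abbreviate $\varpi_i=\varpi(\omega_i)$.

\begin{assumption}[Nondegeneracy]\label{as:nd}
$D:=H'(0)>0$ and $\beta:=\frac12H''(0)\neq0$.
\end{assumption}

Since $D=\langle B\gamma'\rangle$, the linear form $\ell(f)=\langle Bf\rangle/D$ satisfies $\ell(\gamma')=1$.

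\begin{remark}[Diffusive coupling]
Let $\gamma$ be a hyperbolic stable cycle of $c$, and let $\Gamma(X,\bar X)=K\mathsf B(\bar X-X)$ for a matrix $\mathsf B$. If $\mathsf B$ is the identity, Assumption~\ref{as:stab} and $D>0$ hold for every $K>0$, and $\beta\ne0$ means $\langle\gamma''\rangle\neq0$. For general $\mathsf B$, the neutral Floquet exponent becomes $-\mu K\langle\mathsf B\gamma'\rangle+O(\mu^2K^2)$. So Assumption~\ref{as:stab} follows from $D>0$ when $K$ is small.
\end{remark}

\begin{remark}[FitzHugh--Nagumo neurons]
In \eqref{eq:FHN}, let $0<a<1$ and $3(b-a)>10(1-a)$. As $I$ varies, a single neuron has a supercritical Hopf bifurcation when its rest voltage satisfies $V^2=1-a$. In the normal form \cite{Kur}, the coefficient of the coupling is $K\mathsf d$ and that of the cubic term is $-\mathsf d\chi$, where
\[
\mathsf d=\frac12\Big(1-\frac{\ii a}{\sqrt{a(b-a)}}\Big),\qquad
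\chi=1-\frac{10(1-a)}{3(b-a)}+\frac{4\ii(1-a)}{3\sqrt{a(b-a)}} .
\]
At the bifurcation, $H(\phi)$ tends to a positive multiple of $K\im[\bar\chi(e^{\ii\phi}-1)]$. Since $\re\chi>0$ and $\im\chi\neq0$, all our assumptions hold for $I$ near the bifurcation, on the oscillatory side, and for any fixed small $K>0$.
\end{remark}

\subsection{Locked states}

\begin{definition}\label{def:locked}
Let $\mathbb E_N$ be the space of triples $s=(\theta,Y,\lambda)\in\R^{\Lambda_N}\times(\cC^1)^{\Lambda_N}\times\R$ with $\sum_i\theta_i=0$ and $\ell(Y_i)=0$ for all $i$. It is normed by $\|s\|=\|\nabla\theta\|+\|Y\|_1+|\lambda|$. A triple with $\lambda<1$ is a \emph{locked state} if
\begin{equation}\label{eq:ansatz}
X_i(t)=(\gamma+Y_i)(\Omega t+\theta_i),\qquad\Omega=(1-\lambda)^{-1},
\end{equation}
solves \eqref{eq:sys}.
\end{definition}

In a locked state all the oscillators are periodic with the same frequency $\Omega$. The two linear constraints only fix the origins of time and of the phases. When $\|s\|$ is small, neighbors are nearly synchronous, but distant oscillators may have any phase difference.

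\subsection{Results}

\subsubsection{General oscillators}

The first two theorems hold for every realization of the disorder.

\begin{theorem}[Locking, uniformly in the volume]\label{th:exist}
There exist $\delta_0,r_0,C>0$ with the following property. For all $N\ge1$, all $(\omega_i)\in\mathcal E^{\Lambda_N}$ and all $\delta\in[0,\delta_0]$, system \eqref{eq:sys} has a locked state with $\|s\|<r_0$. Every locked state with $\|s\|\le r_0$ satisfies
\begin{equation}\label{eq:apriori}
\|\nabla\theta\|\le C\sqrt\delta,\qquad\|Y\|_1+|\lambda|\le C\delta .
\end{equation}
\end{theorem}

\begin{theorem}[Stability and uniqueness]\label{th:stab}
Suppose that $\Psi$ has finite range. There exists $\delta_1\in(0,\delta_0]$ such that, for all $N$, all $(\omega_i)$ and all $\delta\in[0,\delta_1]$, the locked state with $\|s\|\le r_0$ is unique. It has $1$ as an algebraically simple Floquet multiplier, and its other multipliers have modulus less than $1$. In particular, it is an exponentially attracting periodic orbit of \eqref{eq:sys}.
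\end{theorem}

Next, let $(\omega_i)_{i\in\Z^d}$ be independent and identically distributed, and use its restriction to $\{0,\dots,N-1\}^d$ as the disorder on $\Lambda_N$. Put
\[
\varpi^*=\operatorname{ess\,sup}\varpi_0\ \text{ if }\beta>0,\qquad\varpi^*=\operatorname{ess\,inf}\varpi_0\ \text{ if }\beta<0 .
\]

\begin{theorem}[Collective frequency and empirical measure]\label{th:macro}
Almost surely, for any choice of locked states with $\|s\|\le r_0$,
\begin{equation}\label{eq:freq}
\lim_{\delta\to0}\ \limsup_{N\to\infty}\Big|\frac{\Omega-1}{\delta}-\varpi^*\Big|=0 .
\end{equation}
If moreover $\varpi_0$ is not almost surely constant, then for every continuous $f:\R^m\to\R$,
\begin{equation}\label{eq:emp}
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \sup_{t\in\R}\Big|\frac1{N^d}\sum_{i\in\Lambda_N}f(X_i(t))-\frac1{2\pi}\int_0^{2\pi}f(\gamma(\tau))\,d\tau\Big|=0 .
\end{equation}
\end{theorem}

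With all-to-all coupling, ordinary perturbation theory gives the frequency $1+\delta\,\E\varpi_0+o(\delta)$, and an empirical measure concentrated near one moving point. Both conclusions fail for local interactions, in every dimension. The lattice is completely locked, and yet its empirical measure is close to that of an incoherent population.

\subsubsection{Phase oscillators}

For \eqref{eq:phase} we can follow the dynamics for all time, also on the infinite lattice. Here $H$ is any $2\pi$-periodic $C^2$ function satisfying Assumption~\ref{as:nd}. An example is the Kuramoto--Sakaguchi coupling $H(\phi)=\sin(\phi+\varsigma)$ with $0<|\varsigma|<\pi/2$.

\begin{theorem}[Entrainment of the infinite lattice]\label{th:phase}
Suppose that $\Psi$ has finite range. There exists $\eps_0>0$ such that, if $\osc\omega\le\eps_0K$ and $\|\nabla\theta(0)\|\le\eps_0$, the real-valued solution of \eqref{eq:phase} on $\Lambda_N$ or on $\Z^d$ satisfies $\|\nabla\theta(t)\|\le1$ for all $t\ge0$. Moreover:
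\begin{enumerate}
\item On $\Lambda_N$ there is $\Omega$ such that $\theta_i(t)-\Omega t$ converges exponentially fast for every $i$.
\item On $\Z^d$, let the $\omega_i$ be independent and identically distributed and let $\theta(0)$ be bounded. Then almost surely $\theta_i(t)/t\to KH(0)+\omega^*$ for every $i$. Here $\omega^*$ is the essential supremum of $\omega_0$ if $\beta>0$, and its essential infimum if $\beta<0$.
\end{enumerate}
\end{theorem}

A common frequency is impossible when $K\osc H<\osc\omega$. So the infinite lattice passes from incomplete to complete entrainment at a finite, positive coupling.

\begin{remark}[Limits of the results]
The condition $\beta\ne0$ cannot be dropped, by \cite{SM}. Nor can the boundedness of the disorder, since one sufficiently fast phase oscillator never locks. We prove nothing about partial entrainment in those two cases, or about noise. For power laws we obtain existence but not stability. Finally, the threshold in Theorem~\ref{th:stab} is uniform in $N$, but a basin of attraction uniform in $N$ is obtained only for phase oscillators.
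\end{remark}

\section{The linearized operator and the gradient bound}\label{sec:tools}

\subsection{The homogeneous linearization}

The linearization of \eqref{eq:sys} at $\delta=0$ around the synchronous orbit is
\[
\cM\eta=\eta'-A\eta-BL\eta,\qquad\eta=(\eta_i)_{i\in\Z^d},\quad\eta_i\in\cC^1 .
\]
The next lemma splits it exactly into the scalar operator $L$ and a part with a bounded inverse.

\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item There are real operators $\cK_z:\cC^0\to\cC^1$ with $\sum_z\|\cK_z\|<\infty$ such that, writing $(\cK h)_i=\sum_z\cK_zh_{i-z}$ and $v_i=\ell(\eta_i)$, every family with $\|\eta\|_1<\infty$ satisfies
\begin{equation}\label{eq:split}
-DLv=\langle\cM\eta\rangle,\qquad\eta=v\gamma'+\cK\cM\eta .
\end{equation}
\item If $\Psi$ has finite range, there is $\vartheta>0$ such that \eqref{eq:split} holds whenever $\|\eta_i\|_1=O(e^{\vartheta|i|})$.
\item If $\zeta\ne0$, $\re\zeta\ge0$ and $|\im\zeta|\le\frac12$, then $\cM+\zeta$ is injective on families with $\|\eta\|_1<\infty$.
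\end{enumerate}
\end{lemma}

\begin{proof}
The symbol of $-L$ is $\mu(k)=\sum_z\Psi_z(1-\cos k\cdot z)\in[0,2]$. It vanishes only for $k\in2\pi\Z^d$. The symbol of $\cM$ is $\cM_{\mu(k)}$, where
\[
\cM_\mu=\partial_\tau-A+\mu B:\cC^1\to\cC^0 .
\]
The definitions of $Z$ and $\ell$ give
\begin{equation}\label{eq:block}
\langle\cM_\mu f\rangle=\mu D\,\ell(f),\qquad\cM_\mu\gamma'=\mu B\gamma' .
\end{equation}
The same computation gives the first identity in \eqref{eq:split}.

By \eqref{eq:block}, $\cM_\mu$ is block diagonal from $\ker\ell\oplus\R\gamma'$ to $\ker\langle\cdot\rangle\oplus\R B\gamma'$. Its first block $\cM_\mu^\circ$ is invertible for every $\mu\in[0,2]$. For $\mu>0$ this is because $\cM_\mu$ is invertible, by Assumption~\ref{as:stab}. For $\mu=0$ it is the Fredholm alternative: $\cM_0$ has kernel $\R\gamma'$ and range $\ker\langle\cdot\rangle$. Put
\[
\cK(\mu)h=(\cM_\mu^\circ)^{-1}\big(h-\langle h\rangle B\gamma'/D\big),\qquad\text{so that}\qquad\cK(\mu)\cM_\mu f=f-\ell(f)\gamma' .
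\]
The map $\mu\mapsto\cK(\mu)$ is analytic in a complex neighborhood of $[0,2]$. For $\nu\notin[0,2]$, Wiener's lemma shows that $k\mapsto(\nu-\mu(k))^{-1}$ has summable Fourier coefficients, which depend continuously on $\nu$ in $\ell^1$. By Cauchy's formula, the Fourier coefficients $\cK_z$ of $\cK(\mu(k))$ are summable. They are real because $\mu$ is even. The identity between symbols is an identity between convolution kernels, and (1) follows. For finite range, $k\mapsto\cK(\mu(k))$ is analytic, so $\cK_z$ decays exponentially. This gives (2).

In (3), $e^{2\pi\zeta}$ is not a multiplier of $\xi'=(A-\mu B)\xi$ for any $\mu\in[0,2]$. Hence $\cM_\mu+\zeta$ is invertible, and the same argument gives a left inverse of $\cM+\zeta$ with summable kernel.
\end{proof}

\subsection{The gradient bound}

This subsection uses only Assumptions~\ref{as:weight} and~\ref{as:nd} and the fact that $H$ is periodic and $C^2$. For $\theta:\Z^d\to\R$ with $M=\|\nabla\theta\|<\infty$, let
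\[
\cG(\theta)=\sum_z\Psi_z\big[H(\nabla_z\theta)-H(0)\big].
\]
Since $|\nabla_z\theta|\le M|z|$, Taylor's formula and dominated convergence give, uniformly over sites,
\begin{equation}\label{eq:taylor}
\cG(\theta)=DL\theta+\beta\cQ(\theta)+o(M^2)\qquad\text{as }M\to0 .
\end{equation}
Fix $\phi_0>0$ so small that, for $|\phi|\le\phi_0$,
\[
H'(\phi)\ge D/2\qquad\text{and}\qquad\beta\,[H(\phi)+H(-\phi)-2H(0)]\ge0 .
\]
Put $T(M)=\sum_{M|z|>\phi_0}\Psi_z$. Then $T(M)=o(M^2)$, and $T(M)=0$ for small $M$ if the range is finite.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item One has $\cG(\theta)\le CT(M)$ at a maximum of $\theta$, and $\cG(\theta)\ge-CT(M)$ at a minimum.
\item The average of $\beta\,\cG(\theta)$ over a cube of side $R$ is at least $-CT(M)-C/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms with $M|z|>\phi_0$ contribute $O(T(M))$, since $H$ is bounded. At an extremum the other terms all have the required sign, which proves (1). For (2), when $i$ and $i+z$ both lie in the cube, group the terms $(i,z)$ and $(i+z,-z)$. Their sum has the sign of $\beta$ if $M|z|\le\phi_0$. For each $z$, at most $|z|R^{d-1}$ terms are left ungrouped.
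\end{proof}

Let $Q=\sum_z\Psi_z\,zz^T$, a positive definite matrix. Write $\Delta_Q=\operatorname{div}Q\nabla$ and $|p|_Q^2=p\cdot Qp$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:comp}
Let $\eps_n\to0$, and let $\theta^n:\Z^d\to\R$ satisfy $\theta^n_0=0$, $\|\nabla\theta^n\|\le C\eps_n$ and $\sup|L\theta^n|\le C\eps_n^2$. View functions of $i$ as functions of $x\in\R^d$ through $i=\lfloor x/\eps_n\rfloor$. Then, along a subsequence, there is a Lipschitz function $\Theta\in C^1(\R^d)$ such that
\[
\theta^n\to\Theta,\qquad\eps_n^{-1}\nabla_z\theta^n\to z\cdot\nabla\Theta,\qquad\eps_n^{-2}\cQ(\theta^n)\to|\nabla\Theta|_Q^2
\]
locally uniformly, and $\eps_n^{-2}L\theta^n\to\frac12\Delta_Q\Theta$ in the sense of distributions.
\end{lemma}

The next estimate replaces the missing spectral gap.

\begin{proposition}\label{prop:coer}
There exist $c_0,M_0>0$ such that, for all $N$ and all $\theta:\Lambda_N\to\R$ with $\|\nabla\theta\|\le M_0$,
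\[
c_0\|\nabla\theta\|^2\le\osc\cG(\theta).
\]
\end{proposition}

\begin{proof}
Otherwise there are periodic functions $\theta^n$ with $0<\eps_n:=\|\nabla\theta^n\|\to0$ and $\osc\cG(\theta^n)=o(\eps_n^2)$. Each $\theta^n$ has a maximum and a minimum, so Lemma~\ref{lem:elem}(1) gives $\sup|\cG(\theta^n)|=o(\eps_n^2)$. By \eqref{eq:taylor}, $\sup|L\theta^n|\le C\eps_n^2$.

Translate so that $\|\nabla\theta^n\|$ is attained at the origin, and subtract $\theta^n_0$. Lemma~\ref{lem:comp} and \eqref{eq:taylor} give $\Theta\in C^1(\R^d)$ with $\nabla\Theta(0)\ne0$ and
\[
\tfrac D2\Delta_Q\Theta+\beta|\nabla\Theta|_Q^2=0
\]
in the weak sense. Then $e^{2\beta\Theta/D}$ is a positive weak solution of $\Delta_Q\psi=0$ on $\R^d$, so it is constant. Since $\beta\ne0$, this contradicts $\nabla\Theta(0)\neq0$.
\end{proof}

\section{Existence of a locked state}\label{sec:exist}

We prove Theorem~\ref{th:exist}. For $s=(\theta,Y,\lambda)\in\mathbb E_N$, put $U_i=\gamma+Y_i$ and
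\[
F_i=c(U_i)+\delta g(U_i,\omega_i)+\sum_z\Psi_z\,\Gamma\big(U_i,\,U_{i+z}(\cdot+\nabla_z\theta_i)\big).
\]
Then \eqref{eq:ansatz} solves \eqref{eq:sys} if and only if $U_i'=(1-\lambda)F_i$ for all $i$. Let $\eta=\theta\gamma'+Y$. Since $\gamma''=A\gamma'$, this equation is equivalent to
\begin{equation}\label{eq:fix}
\cM\eta+\lambda\gamma'=\cN,\qquad\text{where }\ \cN=(1-\lambda)(F-\gamma')-AY-BL\eta .
\end{equation}

\begin{proposition}[A priori estimate]\label{prop:apriori}
There is $r_0>0$ such that, for $\delta\le r_0$, every locked state with $\|s\|\le r_0$ satisfies \eqref{eq:apriori} and
\begin{equation}\label{eq:reduced}
\sup_i\big|\cG(\theta)_i+\delta\varpi_i-\lambda\big|\le C\delta^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $M=\|\nabla\theta\|$, $y=\|Y\|_1$ and $\mathcal R=(y+|\lambda|)(M+y+\delta)$. Expand $F$ to first order in $Y$. In the terms linear in $Y$, replacing the shift $\nabla_z\theta_i$ by $0$ costs at most $CyM|z|$. Therefore, in $\cC^0$,
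\[
F_i-\gamma'=AY_i+BL\eta_i+S_i+\delta g(\gamma,\omega_i)+O\big(y(M+y+\delta)\big),
\]
where
\[
S_i=\sum_z\Psi_z\Big[\Gamma\big(\gamma,\gamma(\cdot+\nabla_z\theta_i)\big)-\Gamma(\gamma,\gamma)-(\nabla_z\theta_i)B\gamma'\Big].
\]
We have $\|S\|_0\le CM^2$ and $\langle S\rangle=\cG(\theta)-DL\theta$. Also $\|F-\gamma'\|_0\le C(M+y+\delta)$. It follows that
\begin{equation}\label{eq:N}
\cN_i=S_i+\delta g(\gamma,\omega_i)+O(\mathcal R).
\end{equation}

Since $\ell(\eta)=\theta$, equations \eqref{eq:split} and \eqref{eq:fix} give
\begin{equation}\label{eq:two}
\lambda-DL\theta=\langle\cN\rangle,\qquad Y=\cK(\cN-\lambda\gamma').
\end{equation}
Averaging the first identity over $\Lambda_N$ yields $|\lambda|\le C\|\cN\|_0$. The second then yields $y\le C\|\cN\|_0$. So $y+|\lambda|\le C(M^2+\delta+\mathcal R)$. For small $r_0$ the last term is absorbed, and
\[
y+|\lambda|\le C(M^2+\delta),\qquad\mathcal R\le C(M^2+\delta)(M+\delta).
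\]
By \eqref{eq:N}, the first identity in \eqref{eq:two} reads
\[
\cG(\theta)_i+\delta\varpi_i=\lambda+O(\mathcal R).
\]
If $r_0\le M_0$, Proposition~\ref{prop:coer} gives $c_0M^2\le C\delta+Cr_0M^2$. For small $r_0$ we conclude that $M^2\le C\delta$. Hence $y+|\lambda|\le C\delta$ and $\mathcal R\le C\delta^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Choose $\delta_0\le r_0$ so small that \eqref{eq:apriori} implies $\|s\|\le r_0/2$. Fix $N$ and the disorder.

The linear map $\mathcal Ts=\cM\eta+\lambda\gamma'$ is an isomorphism from $\mathbb E_N$ onto $(\cC^0)^{\Lambda_N}$. Indeed, on a nonzero Fourier mode it is the invertible operator $\cM_{\mu(k)}$. On the zero mode it is the bijection $(Y,\lambda)\mapsto\cM_0^\circ Y+\lambda\gamma'$. So the locked states are the fixed points of $\Phi_\delta=\mathcal T^{-1}\cN$.

On $\{\delta\le\delta_0,\ \|s\|\le r_0\}$, the map $(\delta,s)\mapsto\cN$ is continuous into $(\cC^0)^{\Lambda_N}$ and bounded in $(\cC^1)^{\Lambda_N}$. Thus $(\Phi_\delta)$ is a compact homotopy. By Proposition~\ref{prop:apriori} it has no fixed point on the sphere $\|s\|=r_0$. The Leray--Schauder degree of $\mathrm{Id}-\Phi_\delta$ on the ball is therefore independent of $\delta$.

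For $\delta=0$, the only fixed point is $0$, by \eqref{eq:apriori}. The expansion \eqref{eq:N} holds for every small $s$, so $\|\Phi_0(s)\|=O(\|s\|^2)$. Hence the degree equals $1$, and a fixed point exists for every $\delta\le\delta_0$.
\end{proof}

\section{Stability and uniqueness in the finite-range case}\label{sec:stab}

In this section $\Psi$ has finite range and $\vartheta$ is given by Lemma~\ref{lem:lin}(2). We use the classical fact that a nonnegative solution of $Lf=0$ on $\Z^d$ is constant. Indeed, by \cite{CD} it is a mixture of exponentials $e^{k\cdot i}$ with $\sum_z\Psi_z\cosh(k\cdot z)=1$, which forces $k=0$. The same then holds for bounded solutions.

We first classify the limits that will arise from rescaling.

\begin{lemma}\label{lem:liouville}
Let $\zeta_1\ge0$ and $\zeta_2\in\R$. Let $\mathsf p,\mathsf q$ be real families with $\|\mathsf p_i\|_1+\|\mathsf q_i\|_1=O(e^{\vartheta|i|})$ and
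\begin{equation}\label{eq:limit}
\cM\mathsf q=-\zeta_2\gamma',\qquad\cM\mathsf p=\zeta_1\gamma'-\zeta_2\mathsf q .
\end{equation}
Suppose that $p=\ell(\mathsf p)$ and $q=\ell(\mathsf q)$ satisfy $q^2\le2p$. Then $\zeta_1=\zeta_2=0$, the functions $p$ and $q$ are constant, $\mathsf p=p\gamma'$ and $\mathsf q=q\gamma'$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} to $\mathsf q$. It gives $DLq=\zeta_2$ and $\langle\mathsf q\rangle=q-\kappa_0\zeta_2$, where $\kappa_0=\langle\cK(0)\gamma'\rangle$. Applied to $\mathsf p$, it gives $DLp=-\zeta_1+\zeta_2q-\kappa_0\zeta_2^2$. Since $L(q^2)=2qLq+\cQ(q)$, the nonnegative function $f=p-q^2/2$ satisfies
\[
Lf=C_1-\tfrac12\cQ(q),\qquad C_1=-(\zeta_1+\kappa_0\zeta_2^2)/D .
\]
Let $\Pi=1+L$, a Markov operator. As $Lq$ is constant, each $\nabla_zq$ is harmonic. Jensen's inequality then gives $\Pi^k\cQ(q)\ge\cQ(q)$ for all $k$. Therefore
\[
0\le\Pi^nf=f+\sum_{k<n}\Pi^kLf\le f+n\big(C_1-\tfrac12\cQ(q)\big).
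\]
Letting $n\to\infty$ shows that $\cQ(q)\le2C_1$ everywhere.

For $|e|=1$, the harmonic function $\nabla_eq$ is thus bounded, hence constant. So $q$ is affine, $Lq=0$ and $\zeta_2=0$. Now $0\le\cQ(q)\le-2\zeta_1/D$, which shows that $\zeta_1=0$ and that $q$ is constant. Finally $p$ is harmonic and nonnegative, so it is constant. The last two claims follow from \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Consider the variational equation along a locked state, in the time $\tau=\Omega t$. A multiplier $e^{2\pi\zeta}$ corresponds to a solution $\xi_i(\tau)=e^{\zeta\tau}\eta_i(\tau+\theta_i)$ with $\eta_i\in\cC^1$. Equivalently, $\widetilde\cM\eta=-\zeta\eta$, where
\[
(\widetilde\cM\eta)_i=\eta_i'-A_i\eta_i-\sum_z\Psi_zB_{i,z}\,\eta_{i+z}(\cdot+\nabla_z\theta_i).
\]
The real periodic matrices $A_i$ and $B_{i,z}$ are obtained by differentiating $(1-\lambda)F_i$. Invariance under time translation gives the exact identity
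\begin{equation}\label{eq:neutral}
\widetilde\cM U'=0 .
\end{equation}

Suppose that the claim on the multipliers fails along a sequence of systems with $\delta\to0$. The size $N$ and the disorder may vary along this sequence. We omit its index and pass to subsequences freely. By \eqref{eq:apriori}, uniformly over sites,
\[
A_i\to A-B,\qquad B_{i,z}\to B,\qquad U_i'\to\gamma',\qquad\nabla_z\theta_i\to0
\]
for $z$ in the support of $\Psi$. This has the following consequence, by the Arzel\`a--Ascoli theorem. Suppose that, after a translation of the lattice, a family $\eta$ is bounded in $\cC^0$ at each site, and so is $\widetilde\cM\eta$. Then $\eta$ converges in $\cC^0$ at each site along a subsequence. If $\widetilde\cM\eta$ converges too, its limit is $\cM$ applied to the limit of $\eta$.

One of the following two cases occurs along a subsequence.
\begin{enumerate}
\item[(a)] $\widetilde\cM\eta=-\zeta\eta$, with $\re\zeta\ge0$, $|\im\zeta|\le\frac12$, and $\eta$ not a multiple of $U'$.
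\item[(b)] There is a Jordan block at $1$: a real periodic $\eta$ satisfies $\widetilde\cM\eta=-U'$.
\end{enumerate}
In both cases we write
\[
\eta_i=v_iU_i'+W_i,\qquad v_i=\ell(\eta_i)/\ell(U_i'),
\]
so that $\ell(W_i)=0$. This is possible because $\ell(U_i')\to1$.

\medskip\noindent\emph{Step 1: in case (a), the mode is locally close to the neutral one.}
Normalize $\|\eta\|_0=1$. The exponents $\zeta$ are bounded, since the coefficients of the variational equation are uniformly bounded. Translating by any sequence of sites, we obtain in the limit a bounded solution of $(\cM+\zeta_\infty)\eta^\infty=0$. It is nonzero if the sites are those where the norm is attained. So $\zeta\to0$, by Lemma~\ref{lem:lin}(3).

By \eqref{eq:split}, every such limit equals $v^\infty\gamma'$ with $v^\infty$ bounded and harmonic, hence constant. Since the sites were arbitrary,
\begin{equation}\label{eq:step1}
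|\zeta|+\|W\|_0+\|\nabla v\|\to0 .
\end{equation}
In particular $\max|v|$ stays bounded away from $0$. After a translation and a multiplication of $\eta$ by a complex number, we may assume that $v_0=1=\max|v|$, and \eqref{eq:step1} still holds. Then
\begin{equation}\label{eq:disc}
(\im v)^2\le2(1-\re v).
\end{equation}

\medskip\noindent\emph{Step 2: rescaling the deficit.}
Define
\[
E_i=1-\re v_i+\|\re W_i\|_0+\|\im W_i\|_0^2+\re\zeta+(\im\zeta)^2 .
\]
This is a nonnegative periodic function on $\Z^d$. It is not identically zero, because $\eta\ne U'$. Let $j$ maximize $E_ie^{-\vartheta|i|}$ over $\Z^d$, and put $\rho=E_j>0$. Then $E_{j+i}\le\rho e^{\vartheta|i|}$ for all $i$, and
\begin{equation}\label{eq:alt}
\text{either }j=0,\qquad\text{or }E_{j+e}\le e^{-\vartheta}\rho\ \text{ for some unit vector }e .
\end{equation}
In both alternatives, \eqref{eq:step1} implies $\rho\to0$. Define real quantities by
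\[
\eta_{j+i}=U_{j+i}'-\rho\,\mathsf p_i+\ii\sqrt\rho\,\mathsf q_i,\qquad\zeta=\rho\zeta_1+\ii\sqrt\rho\,\zeta_2 .
\]
Then $0\le\zeta_1\le1$ and $|\zeta_2|\le1$. By \eqref{eq:disc}, $\|\mathsf p_i\|_0+\|\mathsf q_i\|_0\le Ce^{\vartheta|i|}$. The operator $\widetilde\cM$ is real and satisfies \eqref{eq:neutral}. So, after translation by $j$, the eigenvalue equation is exactly
\[
\widetilde\cM\mathsf q=-\zeta_2(U'-\rho\mathsf p)-\rho\zeta_1\mathsf q,\qquad
\widetilde\cM\mathsf p=\zeta_1(U'-\rho\mathsf p)-\zeta_2\mathsf q .
\]
No negative power of $\rho$ appears, and we can pass to the limit. The limits, denoted by the same letters, solve \eqref{eq:limit} and have the growth required in Lemma~\ref{lem:liouville}. Moreover
\[
p_i=\lim\frac{1-\re v_{j+i}}\rho,\qquad q_i=\lim\frac{\im v_{j+i}}{\sqrt\rho},
\]
so that $q^2\le2p$ by \eqref{eq:disc}. Finally,
\[
\frac{E_{j+i}}\rho\longrightarrow p_i+\|\mathsf p_i-p_i\gamma'\|_0+\|\mathsf q_i-q_i\gamma'\|_0^2+\zeta_1+\zeta_2^2 .
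\]
By Lemma~\ref{lem:liouville} the right side equals the constant $p$. Taking $i=0$ shows that $p=1$. This contradicts \eqref{eq:alt}: the first alternative gives $p_0=0$, and the second gives $p\le e^{-\vartheta}$.

\medskip\noindent\emph{Step 3: case (b).}
Translate and subtract a multiple of $U'$ from $\eta$, so that $v_0=0=\max v$. Put $E_i=-v_i+\|W_i\|_0+1$. Choose $j$ and $\rho\ge1$ as in Step 2, so that \eqref{eq:alt} holds. The family $\mathsf p_i=-\eta_{j+i}/\rho$ is $O(e^{\vartheta|i|})$ and solves $\widetilde\cM\mathsf p=U'/\rho$.

Its limit satisfies the hypotheses of Lemma~\ref{lem:liouville} with $\mathsf q=0$, $\zeta_2=0$ and $\zeta_1=\lim1/\rho$. Hence $E_{j+i}/\rho$ tends to $p_i+\|\mathsf p_i-p_i\gamma'\|_0+\zeta_1$, which equals the constant $p$. As before $p=1$, in contradiction with \eqref{eq:alt}. This proves the claim on the multipliers for all $\delta\le\delta_1$, with some $\delta_1>0$.

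\medskip\noindent\emph{Step 4: uniqueness.}
Fix $N$ and the disorder. The pairs $(\delta,s)$ with $\delta\le\delta_1$, $\|s\|\le r_0$ and $s=\Phi_\delta(s)$ form a compact set, contained in $\{\|s\|\le r_0/2\}$. Since the multiplier $1$ is simple, each of the corresponding periodic orbits has a locally unique continuation in $\delta$.

A nearby periodic orbit is described by exactly one nearby triple. Indeed $\ell(U_i')\ne0$, so the constraint $\ell(Y_i)=0$ determines $\theta_i$ locally, and $\sum_i\theta_i=0$ fixes the origin of time. The number of locked states is therefore finite and locally constant on $[0,\delta_1]$. It equals $1$ at $\delta=0$.
\end{proof}

\section{The collective frequency and the empirical measure}\label{sec:macro}

We prove Theorem~\ref{th:macro}. Write $\bar\varpi=\E\varpi_0$, and let $\avg$ denote the average over $j\in\Lambda_N$. We work on the event of probability one on which the following two properties hold.
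\begin{enumerate}
\item[(i)] For every integer $R$ and all large $N$, the torus contains a cube of side $R$ on which $|\varpi_i-\varpi^*|\le1/R$.
\item[(ii)] For every integer $R$,
\[
\limsup_{N\to\infty}\ \avg\Big|R^{-d}\sum_{i\in[0,R)^d}\varpi_{j+i}-\bar\varpi\Big|\le CR^{-d/2}.
\]
\end{enumerate}
The first follows from independence. The second follows from the ergodic theorem and a variance bound.

\begin{proof}[Proof of \eqref{eq:freq}]
Suppose that $\beta>0$; the other case is symmetric. By \eqref{eq:apriori}, $T(\|\nabla\theta\|)=o(\delta)$ uniformly in $N$. Evaluate \eqref{eq:reduced} at a maximum of $\theta$. Lemma~\ref{lem:elem}(1) gives $\lambda\le\delta\varpi^*+o(\delta)$. Next average \eqref{eq:reduced} over the cube given by (i). Lemma~\ref{lem:elem}(2) gives, for large $N$,
\[
\lambda\ge\delta\varpi^*-o(\delta)-C/R .
\]
Let $N\to\infty$ and then $R\to\infty$, and use $\Omega=1+\lambda+O(\delta^2)$.
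\end{proof}

To prove \eqref{eq:emp} we show that the locked state looks like a plane wave around most sites. We use the representation theorem of \cite{CL}: a positive solution of $\Delta\psi=k^2\psi$ on $\R^d$, with $k>0$, is a positive mixture of the exponentials $e^{k\,u\cdot x}$ over Euclidean unit vectors $u$. In particular $|\nabla\log\psi|\le k$.

\begin{proof}[Proof of \eqref{eq:emp}]
By \eqref{eq:apriori} and approximation of $f\circ\gamma$ by trigonometric polynomials, it suffices to show that $\avg e^{\ii k\theta_j}$ tends to $0$ in the iterated limit, for each integer $k\ne0$. Suppose that it does not. Then it stays bounded away from $0$ along sequences $\delta_n\to0$ and $N_n\to\infty$. By \eqref{eq:freq}, we can take $N_n$ so large that $\lambda/\delta_n\to\varpi^*$. Put $\eps_n=\sqrt{\delta_n}$, and define $\kappa>0$ by $\beta\kappa^2=\varpi^*-\bar\varpi$.

For a smooth compactly supported $\varphi$, property (ii) gives
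\[
\avg\Big|\eps_n^d\sum_i\varphi(\eps_ni)(\varpi_{j+i}-\bar\varpi)\Big|\to0 ,
\]
since replacing $\varpi$ by its average over cubes of side $R$ costs $O(R\eps_n)$. A diagonal argument gives sets $G_n\subset\Lambda_{N_n}$, of density tending to $1$, such that $\varpi_{j_n+\lfloor x/\eps_n\rfloor}\to\bar\varpi$ weakly whenever $j_n\in G_n$.

By \eqref{eq:apriori}, \eqref{eq:reduced} and \eqref{eq:taylor}, Lemma~\ref{lem:comp} applies to $\theta_{j_n+\cdot}-\theta_{j_n}$. For $j_n\in G_n$, every limit solves
\begin{equation}\label{eq:HJ}
\tfrac D2\Delta_Q\Theta+\beta|\nabla\Theta|_Q^2=\beta\kappa^2 .
\end{equation}
Then $\psi=e^{2\beta\Theta/D}$ solves $\Delta_Q\psi=(2\beta\kappa/D)^2\psi$. After a linear change of variables, the representation theorem gives $|\nabla\Theta|_Q\le\kappa$. Consequently
\[
\limsup_{n\to\infty}\ \max_{j\in G_n}\ \delta_n^{-1}\cQ(\theta)_j\le\kappa^2 .
\]
On the other hand, averaging \eqref{eq:reduced} over the torus and using \eqref{eq:taylor} and (ii) gives $\avg\delta_n^{-1}\cQ(\theta)\to\kappa^2$. Since $\delta_n^{-1}\cQ(\theta)$ is bounded, these two facts imply
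\[
\avg\big|\delta_n^{-1}\cQ(\theta)-\kappa^2\big|\to0 .
\]

We may therefore shrink $G_n$, keeping its density tending to $1$, so that every limit satisfies $|\nabla\Theta|_Q\equiv\kappa$. By \eqref{eq:HJ}, $\Theta$ is then harmonic for $\Delta_Q$. Being Lipschitz, it is affine, with slope of norm $\kappa>0$. The average of $e^{\ii k\Theta}$ over $[0,R]^d$ is thus at most $C/R$ in modulus, where $C$ may now depend on $\kappa$. The same holds for the average of $e^{\ii k\theta}$ over $j+[0,R/\eps_n)^d$, up to $o(1)$ and uniformly in $j\in G_n$. Averaging over $j$ gives $\limsup_n|\avg e^{\ii k\theta_j}|\le C/R$ for every $R$, which is a contradiction.
\end{proof}

\section{The case of phase oscillators}\label{sec:phase}

\begin{proof}[Proof of Theorem~\ref{th:phase}]
Rescale time so that $K=1$. The equation is then $\dot\theta=\omega+H(0)+\cG(\theta)$. Fix $0<M_1\le\min(1,M_0)$ with $T(M_1)=0$.

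Consider first the torus. The velocity $u=\dot\theta$ solves
\begin{equation}\label{eq:coop}
\dot u_i=\sum_z\Psi_z\,H'(\nabla_z\theta_i)\,\nabla_zu_i .
\end{equation}
As long as $\|\nabla\theta\|\le M_1$, the coefficients $H'(\nabla_z\theta_i)$ are at least $D/2$. So $\max u$ does not increase and $\min u$ does not decrease. During that time, Proposition~\ref{prop:coer} gives
\[
c_0\|\nabla\theta(t)\|^2\le\osc u(t)+\osc\omega\le\osc u(0)+\eps_0\le C\eps_0 .
\]
Choose $\eps_0<M_1$ with $C\eps_0<c_0M_1^2$. By continuity, $\|\nabla\theta(t)\|<M_1$ for all $t$. The rates in \eqref{eq:coop} are then bounded above and below on a finite connected graph. Hence $\osc u$ contracts by a fixed factor in each unit of time. So $u$ converges exponentially to a constant $\Omega$, which proves (1).

On $\Z^d$, restrict $\omega$ and $\theta(0)$ to a large centered cube and extend them by even reflection. The resulting periodic data satisfy the same bounds. The vector field is Lipschitz and of finite range, so the periodic solutions converge locally to the solution on $\Z^d$. The bound $\|\nabla\theta(t)\|\le M_1$ passes to the limit.

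For (2), suppose that $\beta>0$; the other case is symmetric. Lemma~\ref{lem:elem}(1), applied to the periodic approximations, gives
\[
\theta_i(t)\le\sup\theta(0)+(H(0)+\omega^*)\,t .
\]
Almost surely, for every $R$ there is a cube of side $R$ on which $\omega_i\ge\omega^*-1/R$. By Lemma~\ref{lem:elem}(2), the average of $\theta$ over this cube grows at rate at least $H(0)+\omega^*-C/R$. By the gradient bound, each $\theta_i(t)$ stays within a bounded distance of that average. Hence $\liminf_{t\to\infty}\theta_i(t)/t\ge H(0)+\omega^*-C/R$. Letting $R\to\infty$ completes the proof.
\end{proof}

\section*{Appendix: Proof of a technical lemma}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $P_t=e^{tL}$. This is the semigroup of the random walk $\sum_zz\,n_z(t)$, where the $n_z(t)$ are independent Poisson variables with means $\Psi_zt$. A Poisson variable $n$ of mean $\mu$ satisfies $\E f(n+1)-\E f(n)=\E[f(n)(n/\mu-1)]$. Apply this to $n_e(t)$ for $|e|=1$, and then use $P_t=P_{t/2}P_{t/2}$. For bounded $f$ and unit vectors $e,e'$ we get
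\[
\sup|\nabla_eP_tf|\le Ct^{-1/2}\sup|f|,\qquad\sup|\nabla_{e'}\nabla_eP_tf|\le Ct^{-1}\sup|f| .
\]

Drop the index $n$. Duhamel's formula gives
\[
\nabla_e\theta=P_t\nabla_e\theta-\int_0^t\nabla_eP_\sigma(L\theta)\,d\sigma .
\]
Take $t=\eps^{-2}$ and $h\in\Z^d$ with $|h|\le1/\eps$. Then
\[
|\nabla_h\nabla_e\theta|\le C|h|\eps^2+C\eps^2\int_0^{t}\min\big(\sigma^{-1/2},\,|h|\sigma^{-1}\big)\,d\sigma\le C\eps\,(\eps|h|)^{1/2},
\]
where we bounded the minimum by $|h|^{1/2}\sigma^{-3/4}$.

So the functions $\eps^{-1}\nabla_e\theta$ are uniformly bounded and uniformly H\"older continuous in the variable $\eps i$. Along a subsequence they converge locally uniformly to continuous functions, and $\theta$ converges to a Lipschitz function $\Theta$. Summing increments identifies the limits as $\partial_e\Theta$. Hence $\Theta\in C^1$ and $\eps^{-1}\nabla_z\theta\to z\cdot\nabla\Theta$ for each $z$. Since $\eps^{-1}|\nabla_z\theta|\le C|z|$ and $\Psi$ has a second moment, dominated convergence gives the limit of $\eps^{-2}\cQ(\theta)$.

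Finally, let $\varphi$ be smooth with compact support, and write $\varphi_i=\varphi(\eps i)$. Since $\Psi$ is even,
\[
\eps^d\sum_i\varphi_i\,\frac{L\theta_i}{\eps^2}=-\frac12\sum_z\Psi_z\ \eps^d\sum_i\frac{\nabla_z\varphi_i}{\eps}\,\frac{\nabla_z\theta_i}{\eps}.
\]
The inner Riemann sum is bounded by a constant times $|z|^2$, and it converges to $\int(z\cdot\nabla\varphi)(z\cdot\nabla\Theta)$. So the right side tends to $-\frac12\int\nabla\varphi\cdot Q\nabla\Theta$.
\end{proof}

\end{document}
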